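\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{Vol}

\title{On Delaunay triangulations of random points in a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Delaunay triangulation of $n$ uniform random points of a fixed compact Lipschitz hypersurface in $\R^d$ has $O(n\ln n)$ faces in expectation, and that this order is best possible for every $d\ge3$. For polyhedral hypersurfaces the expectation is linear. For closed real analytic hypersurfaces we determine the coefficient of $n\ln n$, and show that the growth is linear whenever this coefficient vanishes.
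\end{abstract}

\maketitle

\section{Introduction and results}

Let $X$ be a finite set in $\R^d$. If an open ball contains no point of $X$, but its boundary does, then the convex hull of the points of $X$ on the boundary is a \emph{Delaunay face} of $X$. These faces form a subdivision of $\conv X$ that is dual to the Voronoi diagram of $X$. For points in general position it is the Delaunay triangulation. We write $f(X)$ for the number of all Delaunay faces, and $f_d(X)$ for the number of $d$-dimensional ones. For $n$ points, $f(X)$ can be of order $n^{\lceil d/2\rceil}$. Let $X_n$ consist of $n$ independent random points with common distribution $\mu$. Dwyer \cite{Dw} proved that $\EE f(X_n)$ is linear in $n$ if $\mu$ is uniform in a ball.

Our subject is the case when $\mu$ is the uniform distribution on a fixed hypersurface $S$. The problem comes from surface reconstruction, and it has been studied mostly in $\R^3$. There, Golin and Na obtained a linear bound for the boundary of a convex polytope \cite{GN03}, and a bound of $n$ times a power of $\ln n$ for general polyhedral surfaces \cite{GN02}. Attali, Boissonnat and Lieutier \cite{ABL} proved the bound $O(n\ln n)$ for well-spaced deterministic samples of generic smooth surfaces. Dum\'enil \cite{Du} obtained a linear bound for random samples, also under genericity assumptions. On the other hand, Devillers, Erickson and Goaoc \cite{DEG} discovered that the order is $n\ln n$ for random points on a circular cylinder. For well-spaced deterministic samples of polyhedra see \cite{AB} and, in higher dimensions, \cite{AAD}.

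These results leave open how large $\EE f(X_n)$ can be for an arbitrary fixed surface. Even for smooth surfaces in $\R^3$, the best general upper bound known to us is that of Erickson \cite{Er05}, which is $n^{3/2}$ up to a logarithmic factor. If the surface may depend on $n$, then the complexity can be almost quadratic \cite{Er03}. We show that no fixed surface is worse than the cylinder, and that neither smoothness nor the dimension plays a role in this.

We call a probability measure $\mu$ \emph{$s$-dimensional} if there is a constant $L\ge1$ such that, for all $0<r\le1$, every ball of radius $r$ has measure at most $Lr^s$, and the support of $\mu$ can be covered by at most $Lr^{-s}$ balls of radius $r$.

\begin{theorem}\label{main}
Let $d\ge2$, and let $\mu$ be an $s$-dimensional probability measure in $\R^d$. Then
\[
\EE f(X_n)=\begin{cases}O(n\ln n)&\text{if } s=d-1,\\ O(n)&\text{if } d-1<s\le d.\end{cases}
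\]
\end{theorem}

The first case covers every bounded density on a finite union of compact Lipschitz hypersurfaces, with or without boundary. The second extends Dwyer's bound to every bounded density with compact support in $\R^d$.

Next we examine when the logarithm is present. By a \emph{closed} hypersurface we mean a compact, connected, embedded one without boundary. Let $S$ be closed and of class $C^3$, with unit normal fields $u_+$ and $u_-=-u_+$. Let $\kappa_\pm(x)$ be the largest principal curvature at $x$, where bending towards $u_\pm(x)$ counts as positive, and put
\[
k_\pm(x)=\max\Big\{0,\ \sup_{y\in S\setminus\{x\}}\frac{2\langle y-x,u_\pm(x)\rangle}{|y-x|^2}\Big\}.
\]
The open ball of radius $r$ centred at $x+ru_\pm(x)$ misses $S$ if and only if $1/r\ge k_\pm(x)$. Clearly $k_\pm\ge\kappa_\pm$. We define
\begin{equation}\label{gap}
\lambda(x)=\min\{1,\ k_+(x)-\kappa_+(x),\ k_-(x)-\kappa_-(x)\}.
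\end{equation}

\begin{theorem}\label{linear}
Let $d\ge3$, and let $\mu$ be the uniform distribution on $S\subset\R^d$. Assume that one of the following holds.
\begin{enumerate}
\item[(i)] $S$ is a finite union of $(d-1)$-dimensional convex polytopes.
\item[(ii)] $S$ is a closed $C^3$ hypersurface, $\mu$ vanishes on spheres and hyperplanes, and $\int\ln(1/\lambda)\dd\mu<\infty$.
\end{enumerate}
Then $\EE f(X_n)=\Theta(n)$.
\end{theorem}

For $1\le j\le d-2$, let $Z_j^\pm$ be the set of points $x\in S$ at which $k_\pm(x)=\kappa_\pm(x)>0$ and this principal curvature has multiplicity $j$. At such a point an osculating ball is disjoint from $S$. Let $\omega_m$ be the volume of the unit ball of $\R^m$, let $v_0,\dots,v_d$ be independent uniform unit vectors in $\R^{d-1}$, and let $\pi_j$ be the projection to the first $j$ coordinates. We introduce the positive constants
\begin{equation}\label{const}
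c_{d,j}=\frac{(d-1)^d\,\omega_{d-1}}{d(d+1)(d-1-j)}\,\Delta_{d,j},\qquad
\Delta_{d,j}=\EE\,\Big|\det\big(1,\,v_i,\,|\pi_jv_i|^2\big)_{i=0}^d\Big|.
\end{equation}

\begin{theorem}\label{analytic}
Let $d\ge3$, and let $\mu$ be the uniform distribution on a closed real analytic hypersurface $S\subset\R^d$ that is not a sphere. Then
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac{\EE f_d(X_n)}{n\ln n}=\sum_{j=1}^{d-2}c_{d,j}\big(\mu(Z_j^+)+\mu(Z_j^-)\big),
\end{equation}
where $c_{3,1}=32/(3\pi^2)$. If the limit is zero, then $\EE f(X_n)=\Theta(n)$.
\end{theorem}

For example, let $S$ consist of the points at distance $b$ from a circle of radius $a>b$. For the inner normal, $Z_{d-2}$ is all of $S$. Hence the order $n\ln n$ in Theorem~\ref{main} is attained for every $d\ge3$. If $d=3$, then for the outer normal $Z_1$ is the negatively curved part of the torus $S$, and we obtain
\[
\EE f_3(X_n)\sim\frac{32}{3\pi^2}\Big(\frac32-\frac{b}{\pi a}\Big)\,n\ln n.
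\]

Our problem has an analogue in the work of Fodor, Kevei and V\'\i gh \cite{FKV} on random disc-polygons, another model without affine invariance. They write the expectation as an integral over caps cut off by circles, and divide the domain of integration according to the geometry of small caps. Their logarithm comes from the long and thin caps that arise when the cutting circle almost contains an edge of the container. Here the caps are cut off by spheres, and the logarithm in \eqref{limit} comes from spheres that almost contain a circular arc, or a piece of a $j$-sphere, lying in $S$.

The main new step is a bound for such integrals that needs no information on the shape of the caps. We divide the simplices into thick and thin ones, using the standard lifting to a paraboloid \cite{ES} separately at each scale. Thick simplices are counted by a surface area estimate. Thin ones are bounded by a small multiple of the number of all Delaunay simplices of a sample of half the size. This last step combines the random sampling technique of Clarkson and Shor \cite{CS} with a form of the observation, familiar in mesh generation \cite{Sl}, that the last vertex of a sliver is confined to a small region. The significance of empty osculating balls was recognised in \cite{ABL} and \cite{Du}, and for $d=3$ the local model in the proof of Theorem~\ref{analytic} is the empty-ellipse model of \cite{DEG}.

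Some lower bound on $s$ is necessary in Theorem~\ref{main}, since random points on two skew segments in $\R^3$ can have quadratically many Delaunay faces. We do not know the largest possible order for general $s<d-1$.

\section{Caps of hypersurfaces}

Our statements are invariant under similarities, so we assume that the support $S$ of $\mu$ has diameter less than $1$. We write $B(z,r)$ for the open ball with centre $z$ and radius $r$, and we put $m=d-1$. The letters $c$ and $C$ denote positive constants that may change from line to line. In Lemmas~\ref{thin}--\ref{cover} and in Section~\ref{sec:main}, $\mu$ is an $s$-dimensional measure with $s\ge d-1$, and the constants depend only on $d$, $s$ and $L$. Elsewhere they may depend on $S$.

Let $\mathcal T$ be the set of affinely independent tuples $T=(x_0,\dots,x_d)$, which we also regard as simplices. Let $B(T)$ be the open circumscribed ball of $T$, and let $A(T)=\mu(B(T))$ be the measure of the cap that it cuts from $S$. For $z\in\R^d$ and $D>0$, define the lifting
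\[
\varphi_{z,D}(x)=\Big(\frac{x-z}{D},\frac{|x-z|^2}{D^2}\Big)\in\R^{d+1}.
\]
The Delaunay faces of $X$ are the projections of the lower faces of $\conv\varphi_{z,D}(X)$. For $h>0$, we say that a simplex $T$ of diameter $D$ is \emph{$h$-thin} if
\[
\vol_d\big(\conv\varphi_{x_i,D}(\{x_0,\dots,x_d\})\big)\le (h/D)^{d-1}\qquad\text{for } i=0,\dots,d.
\]
Otherwise $T$ is \emph{$h$-thick}.

\begin{lemma}\label{thin}
For every Borel set $E\subset\R^d$ and every $h>0$,
\[
\mu^{d+1}\big(\{T\in\mathcal T\cap E^{d+1}: T\text{ is $h$-thin}\}\big)\le Ch^s\mu(E)^d.
\]
\end{lemma}

\begin{proof}
Label the vertices as follows. Choose $x_0,x_1$ so that $D=|x_0-x_1|$ is the diameter, and write $y_i=\varphi_{x_0,D}(x_i)$. For $i\ge2$, let $y_i$ be a farthest point, among the remaining lifted vertices, from the linear hull of $y_1,\dots,y_{i-1}$, and let $t_i$ be its distance from this subspace. With $t_1=|y_1|=\sqrt2$ we have $t_1\ge\dots\ge t_d$, and the lifted simplex has volume $t_1\cdots t_d/d!$.

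There are $(d+1)!$ orderings. By Fubini's theorem it is therefore enough to fix $x_0,\dots,x_{d-1}$ and prove that $\mu(Y)\le Ch^s$, where $Y$ is the set of points $x_d$ for which $T$ is $h$-thin and labelled in this way. Put
\[
V=t_1\cdots t_{d-1},\qquad w=\min\{t_{d-1},\ d!\,(h/D)^{d-1}/V\}.
\]
Then $t_d\le w$ for $x_d\in Y$, and
\begin{equation}\label{Vw}
w^{d-1}\le Vw\le d!\,(h/D)^{d-1}.
\end{equation}

We work in the coordinates $(x-x_0)/D$, in which the lifting is $\varphi(x)=(x,|x|^2)$. Extend the Gram--Schmidt basis of $y_1,\dots,y_{d-1}$ to an orthonormal basis of $\R^{d+1}$. In this basis, $\varphi(Y)$ lies in the origin-centred box $R$ with half-sides $t_1,\dots,t_{d-1},w,w$. Let $\Omega$ be the $(w/2)$-neighbourhood of $Y$. Since $\varphi$ is $5$-Lipschitz on $B(0,2)$, we have $\varphi(\Omega)\subset4R$. Also, $y_0,y_1\in4R$.

For $i=0,1$, the map $(x,t)\mapsto y_i+t(\varphi(x)-y_i)$ is injective on $(\Omega\setminus\{x_i\})\times(0,1)$, because a line meets the paraboloid in at most two points. Its values are in $4R$, and its Jacobian is $t^d|x-x_i|^2$. As $|x-x_0|^2+|x-x_1|^2\ge1/2$, we get
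\[
\frac{\vol_d(\Omega)}{2(d+1)}\le\sum_{i=0}^1\frac1{d+1}\int_\Omega|x-x_i|^2\dd x\le2\vol_{d+1}(4R)\le CVw^2.
\]
Thus a maximal $w$-separated subset of $Y$ has at most $CVw^{2-d}$ points. In the original coordinates, $Y$ is covered by this many balls of radius $Dw$. Since $s\ge d-1$, it follows from \eqref{Vw} that
\[
\mu(Y)\le CD^s\,(Vw)\,w^{s-d+1}\le Ch^s.\qedhere
\]
\end{proof}

By a \emph{Delaunay simplex} we mean a $d$-dimensional Delaunay face that is a simplex. We say that a simplex or a segment has \emph{scale} $D$ if its diameter is in $(D/2,D]$.

\begin{lemma}\label{thick}
Let $X$ be finite and $z\in\R^d$. The number of $h$-thick Delaunay simplices of $X$ that have scale $D$ and a vertex in $B(z,D)$ is at most $C(D/h)^{d-1}$. In particular, there are none if $D<ch$.
\end{lemma}

\begin{proof}
Under $\varphi_{z,D}$ these simplices are lifted to distinct $d$-faces of the polytope $\conv\varphi_{z,D}(X\cap B(z,2D))$. This polytope lies in a ball of radius $5$, so the total volume of its $d$-faces is at most $C$.

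Let one of the simplices have diameter $D'$, and let $x_i$ be any of its vertices. Put $\theta=D/D'\le2$ and $e=(x_i-z)/D$, so that $|e|\le2$. Then $\varphi_{x_i,D'}$ is $\varphi_{z,D}$ followed by the affine map
\[
(y,t)\mapsto\big(\theta(y-e),\ \theta^2(t-2\langle y,e\rangle+|e|^2)\big),
\]
which is $C$-Lipschitz. Hence, by thickness, each of our faces has volume at least $c(h/D)^{d-1}$.
\end{proof}

Let $X$ be a finite set that affinely spans $\R^d$. The \emph{caps of $X$} are the closed circumscribed balls of its $d$-dimensional Delaunay faces, and the open half-spaces beyond the facets of $\conv X$.

\begin{lemma}\label{cover}
One can assign to each cap $G$ of $X$ at most $(|X\cap\partial G|+1)^{d+1}$ Borel sets, each of measure at most $(d+2)\mu(G)$, so that the boundary of every open ball disjoint from $X$ is contained in one of the assigned sets.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of polynomials $q(x)=-a|x|^2+\langle b,x\rangle+b_0$ such that $a\ge0$ and $q\le0$ on $X$. This is a pointed polyhedral cone of dimension $d+2$. If $q$ spans an extreme ray and $a>0$, then the zeros of $q$ in $X$ affinely span $\R^d$, since otherwise we could add to $q$, with either sign, a small affine function vanishing on them. The extreme rays with $a=0$ come from the facets of $\conv X$. Thus each extreme ray is spanned by a polynomial $q_G$ that is positive exactly in the interior of a cap $G$.

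For each non-zero face $F$ of $\mathcal C$, choose a cap $G(F)$ of least measure among those that belong to extreme rays of $F$. For every chain of faces $F_1\subset\dots\subset F_{d+2}=\mathcal C$ with $\dim F_i=i$, assign the set $\bigcup_iG(F_i)$ to the cap $G=G(F_1)$. The measure of this set is at most $(d+2)\mu(G)$. Each $F_i$ is obtained from $F_{i+1}$ by imposing equality in one of the defining inequalities that are tight on $F_1$. There are at most $|X\cap\partial G|+1$ such inequalities, which gives the bound on the number of chains.

Let $\{q>0\}$ be a ball disjoint from $X$, where $q\in F_{d+2}=\mathcal C$. Subtract from $q$ the largest multiple of $q_{G(F_{d+2})}$ that leaves it in $F_{d+2}$. The remainder lies in a facet $F_{d+1}$ of $F_{d+2}$. Continuing in the same way, we obtain a chain and a representation $q=\sum_i\alpha_iq_{G(F_i)}$ with $\alpha_i\ge0$. Since $q$ is not affine, at least one $G(F_i)$ with $\alpha_i>0$ is a ball. If $q(x)=0$, then either some term of the sum is positive at $x$, or all terms vanish and $x$ is on the boundary of this closed ball. In both cases $x\in\bigcup_iG(F_i)$.
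\end{proof}

The rest of this section is needed only for Theorems~\ref{linear} and~\ref{analytic}. Let $\mu$ be uniform on $S$, where $S$ is a closed $C^3$ hypersurface or a finite union of $m$-dimensional convex polytopes. Then
\begin{equation}\label{lower}
\mu(B(z,r))\ge cr^m\qquad(z\in S,\ 0<r\le1).
\end{equation}
In the polyhedral case we replace \eqref{gap} by the following definition: $\lambda(z)$ is the supremum of those $r\in[0,1]$ for which $S\cap B(z,r)=H\cap B(z,r)$ with some hyperplane $H$. If $z$ is in the polytope $P$, then $\lambda(z)$ is at least the minimum of its distances from the relative boundary of $P$ and from those affine hulls of the other polytopes that do not contain $P$. Hence $\ln(1/\lambda)$ is integrable in this case.

\begin{lemma}\label{round}
Let $z\in S$, $\lambda=\lambda(z)$ and $0<D\le c\lambda^3$. There is a family of at most $C\lambda^{-m}$ subsets of $S$, each of measure at least $c(\lambda D)^m$, with the following property. If the boundary of an open ball $B$ contains two points $x,x'\in S\cap B(z,2D)$ with $|x-x'|>D/2$, then $B$ contains a member of the family.
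\end{lemma}

\begin{proof}
In the polyhedral case, $B\cap H$ is an $m$-ball of radius at least $D/4$. So it contains an $m$-ball of radius $D/4$ with $x$ on its boundary. It suffices to take the $m$-balls of radius $D/8$ centred at the points of a $(D/8)$-net of $H\cap B(z,3D)$.

In the smooth case, let $z$ be the origin. Choose $u=u_\pm(z)$ so that the centre of $B$ has non-negative $u$-coordinate, and let $\kappa$ and $k$ be the corresponding values at $z$. Write points as $y=v+y_du$ with $v\perp u$. Then $B=\{q>0\}$, where
\begin{equation}\label{normal}
q(y)=-a|y|^2+2\beta y_d+\langle b,v\rangle+b_0,\qquad a>0,\quad\beta\ge0,\quad a+\beta=1.
\end{equation}
Near $z$, the hypersurface is a graph over $u^\perp$. Let $\tilde q(v)$ be the restriction of $q$ to this graph, and let $W$ be the shape operator at $z$. For $|v|\le4D$ we have
\[
\nabla\tilde q=b+O(D),\qquad\nabla^2\tilde q=2(\beta W-aI)+O(D).
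\]
The projections $v_x,v_{x'}$ of $x,x'$ are zeros of $\tilde q$ at distance at least $D/4$. For a suitable constant $C_0$, this has two consequences.
\begin{enumerate}
\item[(a)] If $|b|>C_0D$, then $|\nabla\tilde q-b|\le|b|/4$. Hence $\tilde q>0$ on the ball of radius $D/2$ about $v_x+Db/|b|$.
\item[(b)] Let $0<\theta\le1$. If $|b|\le C_0D$, $a-\beta\kappa\ge\theta$ and $D\le c\theta$, then $\nabla^2\tilde q\le-\theta I$. Hence $\tilde q\ge c\theta D^2$ at the midpoint of $v_x$ and $v_{x'}$. As $\nabla\tilde q=O(D)$, we have $\tilde q>0$ on a ball of radius $c\theta D$ about this midpoint.
\end{enumerate}
Let $\kappa^*$ bound the absolute values of the principal curvatures of $S$, and take $\theta=\lambda/(8+8\kappa^*)$. As above, the cases (a) and (b) are settled by the parts of the graph over $C\lambda^{-m}$ balls of radius $c\lambda D$ centred at the points of a net.

In the remaining case $|b|\le C_0D$ and $a-\beta\kappa<\theta$. Then $\beta\ge1/(2+2\kappa^*)$, and so $0<a/\beta<\kappa+\lambda/4$. Therefore $k\ge\kappa+\lambda>0$, and there is a point $y\in S$, depending only on $z$ and $u$, with $2y_d/|y|^2\ge\kappa+\lambda/2$. By Taylor's formula, $|y|\ge c\lambda$. Since $q(x)=0$, we have $b_0=O(D^2)$, and hence
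\[
q(y)\ge\beta\lambda|y|^2/4-CD\ge c\lambda^3.
\]
Thus $B$ contains $S\cap B(y,c\lambda^3)$. We add this set to the family for each of the at most two choices of $u$ for which this case occurs.
\end{proof}

\begin{cor}\label{osc}
Let $S$ be closed and of class $C^3$, let $z_n\to z$ in $S$, and let $D_n\to0$. Let $B_n$ be open balls with $\mu(B_n)=o(D_n^m)$, whose boundaries contain $z_n$ and a point of $S$ at distance in $(D_n/2,D_n]$ from $z_n$. Suppose that their centres $o_n$ satisfy $\langle o_n-z_n,u_+(z_n)\rangle\ge0$. Then $k_+(z)=\kappa_+(z)$. If this number is positive, then $B_n$ converges to the osculating ball with centre $z+u_+(z)/\kappa_+(z)$. The same holds for the other sign.
\end{cor}

\begin{proof}
Use \eqref{normal} with origin $z_n$. Then $b_0=0$, and (a) shows that $b\to0$. Let $(a,\beta)$ be a limit point of the first two coefficients. By (b), $a\le\beta\kappa_+(z)$, and in particular $\beta>0$. Since $\mu(B_n)\to0$, the limit polynomial is non-positive on $S$, so $a/\beta\ge k_+(z)$. Hence $a/\beta=k_+(z)=\kappa_+(z)$ for every limit point.
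\end{proof}

Finally, we introduce coordinates in which the long and thin caps become ellipsoids. For $z\in Z_j^+$, put $u=u_+$, $\rho=1/\kappa_+$, $o(z)=z+\rho(z)u(z)$ and
\[
q_z(y)=\rho(z)^2-|y-o(z)|^2=2\rho(z)\langle y-z,u(z)\rangle-|y-z|^2.
\]
Note that $q_z\le0$ on $S$. Let $E_z$ be the $j$-dimensional principal subspace that belongs to $\kappa_+(z)$. The set $Z_j^-$ is treated in the same way.

\begin{lemma}\label{chart}
Let $S$ be closed and analytic, and let $z$ range over a sufficiently small neighbourhood of an interior point of $Z_j^+$. There are affine maps $\xi\colon\R^d\to\R^j$ and $\eta\colon\R^d\to\R^{m-j}$, which vanish at $z$ and depend continuously on $z$, with the following properties. The map $\xi$ is the orthogonal projection to $E_z$ in orthonormal coordinates, $\eta$ vanishes on $z+E_z$, and $(\xi,\eta)$ is a chart of $S$ near $z$. Moreover, uniformly in $z$,
\begin{align}
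q_z(y)&\le-c|\eta(y)|^2&&\text{for all }y\in S,\label{global}\\
q_z(y)&=-\big(1+O(|y-z|)\big)|\eta(y)|^2&&\text{for }y\in S\text{ near }z.\label{local}
\end{align}
\end{lemma}

\begin{proof}
As the multiplicity is constant, $\rho$ and $E_z$ depend smoothly on $z$. The differential of $o$ is $v\mapsto(I-\rho W)v+(\partial_v\rho)u$. Let $\gamma$ be a unit speed curve with $\gamma(0)=z$ and $\gamma'(t)\in E_{\gamma(t)}$. Regarding $\rho$, $u$ and $o$ as functions of the parameter, we have $o'=\rho'u$ and $u'=-\gamma'/\rho$. Hence
\begin{align*}
\frac{\mathrm d}{\mathrm dt}q_z(\gamma(t))&=-2\langle o(t)-o(0),\gamma'(t)\rangle\\
&=-2\int_0^t\rho'(\tau)\langle u(\tau)-u(t),\gamma'(t)\rangle\dd\tau=-\frac{\rho'(0)}{\rho(0)}t^2+O(|t|^3).
\end{align*}
Since $q_z\le0$ on $S$, this forces $\rho'(0)=0$. So the differential of $o$ has kernel $E_z$ at every $z$. By the rank theorem, the fibre of $o$ through $z$ is locally a $j$-dimensional manifold. On it $\rho$ is constant, and therefore $q_z=0$.

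Choose a basis $e_1,\dots,e_{m-j}$, smooth in $z$, of the orthogonal complement of $E_z$ in the tangent space. Let $\eta_i(y)$ be the derivative of $q_z(y)$ with respect to $z$ in the direction $e_i$, that is, $\eta_i(y)=2\langle y-z,\partial_{e_i}o\rangle$. On the tangent space, the linear part of $\eta$ has kernel $E_z$, so $(\xi,\eta)$ is a chart. For small $t\in\R^{m-j}$, let $z'$ be the point of $S$ over the tangent vector $\sum t_ie_i$. For every $y\in S$,
\[
0\ge q_{z'}(y)=q_z(y)+\langle t,\eta(y)\rangle+O(|t|^2).
\]
Taking $t$ to be a small constant multiple of $\eta(y)$ gives \eqref{global}.

By \eqref{global}, the fibre lies in the $j$-dimensional manifold $S\cap\{\eta=0\}$, so the two coincide near $z$. Thus $q_z|_S$ and its gradient vanish where $\eta=0$. Taylor's formula yields $q_z=-Q(\eta)+O(|y-z||\eta|^2)$ with a quadratic form $Q$, which is positive definite by \eqref{global}. Replacing $\eta$ by $Q^{1/2}\eta$ gives \eqref{local}.
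\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We begin under the following additional assumption.
\begin{enumerate}
\item[(G)] The measure $\mu$ vanishes on all spheres and on all but finitely many hyperplanes, and it is not concentrated on a hyperplane.
\end{enumerate}
Then, almost surely, all $d$-dimensional Delaunay faces of $X_n$ are simplices, and
\begin{equation}\label{integral}
N_n:=\EE f_d(X_n)=\binom n{d+1}\int_{\mathcal T}(1-A(T))^{n-d-1}\dd\mu^{d+1}(T).
\end{equation}
If $X_n$ spans $\R^d$, then every Delaunay face is a face of a Delaunay simplex. The probability that $X_n$ does not span $\R^d$ is exponentially small, and $f(X_n)\le Cn^{d+1}$ always holds. Hence
\begin{equation}\label{allfaces}
\EE f(X_n)\le2^{d+1}N_n+o(1),
\end{equation}
with no error term if $\mu$ vanishes on all hyperplanes and $n>d$.

For $0<h\le1$, split \eqref{integral} as $N_n=N_n^{\rm thin}(h)+N_n^{\rm thick}(h)$, according to whether $T$ is $h$-thin or $h$-thick. Let $n\ge8(d+1)$ and $n'=\lfloor n/2\rfloor$. We claim that
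\begin{equation}\label{thinbound}
N_n^{\rm thin}(h)\le C_1nh^sN_{n'}+r_n,
\end{equation}
where $r_n\to0$, and $r_n=0$ if $\mu$ vanishes on all hyperplanes.

Put $\ell=n-d-1$. The integrand in \eqref{integral} is the probability that $B(T)$ misses a sample $X_\ell$. In that event, provided that $X_\ell$ spans $\R^d$, all vertices of $T$ lie in one of the sets that Lemma~\ref{cover} provides for $X_\ell$. By Fubini's theorem and Lemma~\ref{thin},
\begin{equation}\label{sumcaps}
\begin{split}
N_n^{\rm thin}(h)\le{}&Cn^{d+1}h^s\,\EE\sum_G(|X_\ell\cap\partial G|+1)^{d+1}\mu(G)^d\\
&+n^{d+1}\PP(X_\ell\text{ does not span }\R^d),
\end{split}
\end{equation}
where $G$ runs over the caps of $X_\ell$. There are three kinds of caps.

A ball has almost surely $d+1$ sample points on its boundary. Since $\ell-n'\ge n/4$, we have $t^d(1-t)^{\ell-n'}\le Cn^{-d}$ for $0\le t\le1$. So the balls contribute to the expectation in \eqref{sumcaps} at most
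\[
C\binom\ell{d+1}\int_{\mathcal T}A(T)^d(1-A(T))^{\ell-d-1}\dd\mu^{d+1}(T)\le Cn^{-d}N_{n'}.
\]

A half-space with $\mu(\partial G)=0$ has almost surely $d$ sample points on its boundary. We integrate over the $d$-tuples that span a hyperplane of measure zero, and denote its two open sides by $G_\pm$. The contribution of these caps is at most
\[
C\binom\ell d\int\sum_\pm\mu(G_\pm)^d(1-\mu(G_\pm))^{\ell-d}\dd\mu^d\le Cn^{-d}\binom{n'}d\int\sum_\pm(1-\mu(G_\pm))^{n'-d}\dd\mu^d.
\]
Apart from the factor $Cn^{-d}$, the right-hand side is the expected number of facets of $\conv X_{n'}$ whose hyperplane has measure zero. Each of them is a facet of a Delaunay simplex, so we get the bound $Cn^{-d}N_{n'}$ again.

Finally, there are only finitely many half-spaces with $\mu(\partial G)>0$. Such a $G$ contributes nothing if $\mu(G)=0$, and otherwise it is a cap with exponentially small probability. We include these terms and the last term of \eqref{sumcaps} in $r_n$. This proves \eqref{thinbound}.

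Let $\varepsilon_0=\min\{1,1/C_1\}$ and $h_n=(\varepsilon_0/n)^{1/s}$. Then \eqref{thinbound} gives
\begin{equation}\label{recursion}
N_n\le N_{\lfloor n/2\rfloor}+N_n^{\rm thick}(h_n)+r_n.
\end{equation}
From now on, sums over $D$ run over the values $1,\frac12,\frac14,\dots$. For each $D$, cover $S$ by at most $LD^{-s}$ balls of radius $D$, and apply Lemma~\ref{thick}. We obtain
\[
N_n^{\rm thick}(h_n)\le Ch_n^{-s}\sum_{D\ge ch_n}\Big(\frac{h_n}D\Big)^{s-d+1}\le\begin{cases}Cn\ln n&\text{if }s=d-1,\\ Cn&\text{if }s>d-1.\end{cases}
\]
Iterating \eqref{recursion} and summing a geometric series proves the theorem under (G).

\smallskip

It remains to remove (G). Let $X_n^\delta$ be obtained by adding to the points of $X_n$ the vectors $\delta e_1,\dots,\delta e_n$, where the $e_i$ are uniform in the unit ball, independent of each other and of $X_n$. The new distribution is absolutely continuous, and it gives measure at most $Lr^s$ to every ball of radius $r$. For $2\delta\le r\le1$, its support can be covered by $2^sLr^{-s}$ balls of radius $r$. For a given $n$, the argument above uses coverings only with radii at least $ch_n$, and now there are no error terms. Thus $\EE f(X_n^\delta)$ satisfies the required bound for all sufficiently small $\delta$, with a constant independent of $n$ and $\delta$. By Fatou's lemma it suffices to show that, almost surely,
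\begin{equation}\label{lsc}
f(X_n)\le\liminf_{i\to\infty}f(X_n^{1/i}).
\end{equation}

Pass to a subsequence that realises the lower limit and along which the labelled Delaunay triangulation is a fixed abstract simplicial complex $\Sigma$. Let $\varphi=\varphi_{0,1}$, let $F$ be a lower face of $P=\conv\varphi(X_n)$, and let $p$ be a relative interior point of $F$. Write $p$ as a convex combination of $\varphi(X_n)$, form the same combination of the lifted perturbed points, and move it vertically down to the lower boundary of their convex hull. The resulting points converge to $p$, because $P$ has no point below $p$.

Infinitely many of these points lie in lifted simplices with the same labels. Hence $p$ is a convex combination, with positive coefficients, of points of $\varphi(X_n)$ whose labels form a face of $\Sigma$. This face of $\Sigma$ determines $F$, which is the smallest face of $P$ containing these points. So the lower faces of $P$ inject into $\Sigma$, and \eqref{lsc} follows. \qed

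\section{Proof of Theorem \ref{linear}}

The lower bound is trivial, as $f(X_n)\ge n$. If $S$ lies in a hyperplane, then the upper bound is the second case of Theorem~\ref{main} in $\R^{d-1}$. Otherwise (G) holds and $s=m$. By \eqref{allfaces} and \eqref{recursion}, it is enough to show that $N_n^{\rm thick}(h_n)=O(n)$.

Let $\mathcal F$ be a family of $h$-thick Delaunay simplices of scale $D$, each with a marked vertex. Let $Y$ be the set of points of $S$ at distance less than $D$ from some marked vertex. Integrating the bound of Lemma~\ref{thick} over $z\in Y$ and using \eqref{lower}, we get $cD^m|\mathcal F|\le C(D/h)^m\mu(Y)$, that is,
\begin{equation}\label{marked}
|\mathcal F|\le Ch^{-m}\mu(Y).
\end{equation}

Mark an endpoint of a longest edge in each simplex. Let $p_n(z,D)$ be the probability that $X_n$ has a Delaunay edge of scale $D$ with an endpoint in $B(z,D)$. By \eqref{marked},
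\[
N_n^{\rm thick}(h_n)\le Cn\int_S\sum_{D\ge ch_n}p_n(z,D)\dd\mu(z).
\]
Let $\lambda=\lambda(z)>0$ and $D\le c\lambda^3$. If there is such an edge, then one of the sets in Lemma~\ref{round} contains no sample point. Therefore
\[
p_n(z,D)\le C\lambda^{-m}e^{-cn(\lambda D)^m}\le\frac{C}{n(\lambda^2D)^m}.
\]
So the terms with $\lambda^{-2}n^{-1/m}\le D\le c\lambda^3$ have a bounded sum. The number of the remaining terms is at most $C(1+\ln(1/\lambda))$, and each is at most $1$. Since $\ln(1/\lambda)$ is integrable in both cases of the theorem, the proof is complete. \qed

\section{Proof of Theorem \ref{analytic}}

Since $S$ is connected, compact, analytic and not a sphere, it meets spheres and hyperplanes in null sets. For the same reason, its umbilical points and the zeros of its Gauss curvature form null sets. Thus, up to a null set, $\{k_\pm=\kappa_\pm\}$ is the union of the sets $Z_j^\pm$.

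The globally subanalytic sets form a polynomially bounded o-minimal structure \cite{DM}. In particular, $k_\pm$, $\kappa_\pm$, $\lambda$ and $Z_j^\pm$ are subanalytic. We use three standard consequences, see \cite{DM,YC}. A subanalytic subset of $S$ differs from its interior by a null set. The $t$-neighbourhood of a subanalytic null subset of $S$ has measure $O(t)$. A positive function on an interval $(0,t_0)$ with subanalytic graph is bounded below near $0$ by a power of $t$.

Suppose that the right-hand side of \eqref{limit} is zero. The function $\lambda$ is lower semicontinuous, so $Z=\{\lambda=0\}$ is a closed null set. The minimum of $\lambda$ over the points at distance at least $t$ from $Z$ is positive, and hence at least a power of $t$ for small $t$. Therefore $\ln(1/\lambda)$ is integrable, and the last statement of the theorem follows from Theorem~\ref{linear}.

\smallskip

We turn to \eqref{limit}. Let $U$ be the set of points that, for each of the two signs, are interior to $\{k_\pm>\kappa_\pm\}$ or to one of the sets $Z_j^\pm$. Then $U$ is open and $\mu(U)=1$. Fix $M>0$. For $T=(z,x_1,\dots,x_d)$, put $D_0(T)=\max_i|x_i-z|$, and let
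\[
I_n(z,D)=n^d\int\mathbf 1\Big(\frac D2<D_0(T)\le D,\ A(T)\le\frac Mn\Big)(1-A(T))^{n-d-1}\dd\mu^d,
\]
where we integrate over those $x_1,\dots,x_d$ for which $T\in\mathcal T$.

For points $p_i=(\xi_i,\eta_i)\in\R^j\times\R^{m-j}$, $i=1,\dots,d$, consider the polynomials
\begin{equation}\label{model}
-\alpha|\xi|^2-\beta|\eta|^2+\langle b,\xi\rangle+\langle b',\eta\rangle
\end{equation}
that vanish at all the $p_i$. The $d+1$ functions that occur in \eqref{model} are linearly independent. So, for almost all $(p_i)$, the non-zero solution is unique up to a factor and has $\alpha\beta\ne0$. If $\alpha\beta>0$, let $V$ be the volume of the ellipsoid bounded by its zero set, and otherwise let $V=\infty$. Define
\[
J_j(M)=\int\mathbf 1\Big(\frac12<\max_i|\xi_i|\le1,\ V\le M\Big)e^{-V}\dd p_1\cdots\dd p_d.
\]
We claim that if $z_n\to z\in U$, $D_n\to0$ and $nD_n^m\to\infty$, then
\begin{equation}\label{onescale}
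I_n(z_n,D_n)\to\sum_{j=1}^{d-2}J_j(M)\big(\mathbf 1(z\in Z_j^+)+\mathbf 1(z\in Z_j^-)\big).
\end{equation}

Divide the integral according to the side of the tangent hyperplane at $z_n$ on which the centre of $B(T)$ lies. By Corollary~\ref{osc}, a side with $k_\pm(z)>\kappa_\pm(z)$ contributes nothing for large $n$. By symmetry, it remains to show that the side of $u_+$ contributes $J_j(M)+o(1)$ if $z\in Z_j^+$.

We use the chart of Lemma~\ref{chart} at $z_n$. Let $g_n$ be the density of $\mu$ at $z_n$ in this chart. Write $D=D_n$, and define $w=w_n$ by $g_nD^jw^{m-j}=1/n$. Then $w=o(D)$. In the coordinates $\bar\xi=\xi/D$, $\bar\eta=\eta/w$, the density of $n\mu$ tends to $1$ uniformly on $S\cap B(z_n,CD)$. Every ball with $z_n$ on its boundary is of the form $\{q>0\}$, where
\begin{equation}\label{expansion}
q(y)=-\alpha\frac{|y-z_n|^2}{D^2}+\beta\frac{q_{z_n}(y)}{w^2}+\langle b,\bar\xi(y)\rangle+\langle b',\bar\eta(y)\rangle
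\end{equation}
and $(\alpha,\beta,b,b')$ is a unit vector. By \eqref{local} and $w=o(D)$, the restriction of $q$ to $S$ differs from the polynomial \eqref{model} in $(\bar\xi,\bar\eta)$ by $o(1)$, uniformly on bounded sets of these coordinates.

First we show that the coordinates $\bar\eta(x_i)$ are bounded on our part of the domain of integration, uniformly for large $n$. Suppose not, and take a subsequence of tuples along which $|\bar\eta(x_i)|\to\infty$ for some $i$ and the coefficients of $B(T)$ in \eqref{expansion} converge. By Corollary~\ref{osc}, suitable positive multiples of $q$ converge to $q_z$, so $\beta>0$ for large $n$. By \eqref{global},
\[
0=q(x_i)\le2-c\beta|\bar\eta(x_i)|^2+|\bar\eta(x_i)|,
\]
whence $\beta\to0$. Since $nA(T)\le M$, the limit polynomial is positive on a set of volume at most $M$. As it has no term $|\eta|^2$, this is only possible if $b\to0$, $b'\to0$ and $\alpha\to1$.

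Now let $y$ be a vertex of $T$ with $|y-z_n|>D/2$. From $q(y)=0$ and \eqref{global} we get, for large $n$,
\[
\langle b',\bar\eta(y)\rangle-c\beta|\bar\eta(y)|^2\ge1/5.
\]
It follows that $\beta\le C|b'|^2$ and $1/|b'|\le5|\bar\eta(y)|\le CD/w$. For a small fixed $\theta>0$, consider the points of the chart with
\[
|\bar\xi|\le\theta,\qquad\Big|\bar\eta-\frac{\theta b'}{|b'|^2}\Big|\le\frac{\theta}{2|b'|}.
\]
They are within $C\theta D$ of $z_n$, and by \eqref{local} they satisfy $q\ge\theta/2-C\theta^2-o(1)>0$. Hence $nA(T)\ge c\theta^m|b'|^{j-m}\to\infty$, a contradiction.

Thus we integrate a bounded function over a bounded set, and it is enough to find its limit almost everywhere. Fix generic values $p_i$ of $(\bar\xi,\bar\eta)(x_i)$. For large $n$ the equations $q(x_i)=0$ have rank $d$, and their normalised solution converges, up to sign, to that of \eqref{model}. If $\alpha\beta<0$ in the limit, then both the limit polynomial and its negative are positive on sets of infinite volume, so the integrand is eventually zero.

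Otherwise choose the sign so that $\alpha,\beta>0$. Then $\{q>0\}$ is a ball. Since the solution is unique and not affine, we have $T\in\mathcal T$, and this ball is $B(T)$. Its centre is on the side of $u_+$, because $w^2q/\beta\to q_z$. By \eqref{global}, every $y\in S$ with $q(y)>0$ satisfies $|y-z_n|=O(D)$ and $\bar\eta(y)=O(1)$. Hence $nA(T)\to V$. Also, $D_0(T)/D\to\max_i|\xi_i|$. The sets where $V=M$ or $\max_i|\xi_i|\in\{\frac12,1\}$ are null, so \eqref{onescale} follows by dominated convergence.

\smallskip

Next we show that the rest of \eqref{integral} is negligible. Let $K\subset U$ be compact, let $0<\delta<1/(2m)$, and put
\[
N_n^*=\binom n{d+1}n^{-d}\int_K\int_{n^{\delta-1/m}}^{n^{-\delta}}I_n(z,D)\frac{\mathrm dD}{D\ln2}\dd\mu(z).
\]
The right-hand side of \eqref{onescale} is locally constant on $U$, so the convergence is uniform on this domain. Therefore
\begin{equation}\label{star}
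\lim_{n\to\infty}\frac{N_n^*}{n\ln n}=\frac{1/m-2\delta}{(d+1)!\ln2}\sum_{j=1}^{d-2}J_j(M)\big(\mu(K\cap Z_j^+)+\mu(K\cap Z_j^-)\big).
\end{equation}
The quantity $N_n^*$ is obtained from \eqref{integral} by inserting a weight between $0$ and $1$. This weight is $1$ if $A(T)\le M/n$, all vertices of $T$ are in $K$, and the diameter of $T$ is in $[2n^{\delta-1/m},n^{-\delta}/2]$. Let $0<\varepsilon<1$ and $h=(\varepsilon/n)^{1/m}$. We bound the contribution of the other simplices, for large $n$, in four parts.

Those with $A(T)>M/n$ contribute at most $Ce^{-M/2}N_{n'}$, since $(1-A(T))^{n-n'}\le e^{-M/2}$. The $h$-thin ones contribute at most $C\varepsilon N_{n'}$ by \eqref{thinbound}. The $h$-thick ones whose diameter is outside the above interval belong to at most $C\delta\ln n$ dyadic scales, and by \eqref{marked} there are at most $Cn/\varepsilon$ of each scale. In each of the remaining simplices we mark a vertex outside $K$. By \eqref{marked}, there are at most $C(n/\varepsilon)(\mu(S\setminus\operatorname{int}K)+o(1))$ of them in each of at most $C\ln n$ scales. Since $N_{n'}\le Cn\ln n$ by Theorem~\ref{main}, we obtain
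\[
0\le\limsup_{n\to\infty}\frac{N_n-N_n^*}{n\ln n}\le C\Big(e^{-M/2}+\varepsilon+\frac{\delta+\mu(S\setminus\operatorname{int}K)}\varepsilon\Big).
\]
We let $\delta\to0$ and let the interior of $K$ exhaust $U$, and then we let $\varepsilon\to0$ and $M\to\infty$. Together with \eqref{star}, this proves \eqref{limit} with the constants $J_j(\infty)/(m\,(d+1)!\ln2)$.

\smallskip

Finally, we evaluate these constants. Let the ellipsoid have semi-axes $a$ in $\R^j$ and $b$ in $\R^{m-j}$. Let $\Lambda$ be the corresponding diagonal matrix, and put $t=\det\Lambda=a^jb^{m-j}$. Then $V=\omega_mt$, and $p_i=\Lambda(v_i-v_0)$ with unique unit vectors $v_0,\dots,v_d\in\R^m$.

To find the Jacobian, add a free translation and consider the $m+2$ points $y+\Lambda v_i$. After applying $\Lambda^{-1}$, the variation of the $i$th point has normal component
\[
\langle v_i,\Lambda^{-1}\mathrm dy\rangle+|\pi_jv_i|^2\frac{\mathrm da}a+(1-|\pi_jv_i|^2)\frac{\mathrm db}b,
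\]
while $\mathrm dv_i$ accounts for the tangential directions. Removing the translation, we get
\[
\mathrm dp_1\cdots\mathrm dp_d=t^{m+1}\Big|\det\big(1,v_i,|\pi_jv_i|^2\big)_{i=0}^d\Big|\,\frac{\mathrm da}a\frac{\mathrm db}b\dd v_0\cdots\dd v_d.
\]
For fixed $a$ we have $\mathrm db/b=\mathrm dt/((m-j)t)$. The integral of $\mathrm da/a$ under the condition $\frac12<\max_i|\xi_i|\le1$ is $\ln2$, and the unit sphere has area $m\omega_m$. Hence
\[
J_j(\infty)=\frac{\ln2}{m-j}(m\omega_m)^{m+2}\Delta_{d,j}\int_0^\infty t^me^{-\omega_mt}\dd t=\frac{m!\,m^{m+2}\omega_m\ln2}{m-j}\,\Delta_{d,j},
\]
which gives the constants in \eqref{const}.

For $d=3$, regard the $v_i$ as complex numbers of modulus one. The determinant in \eqref{const} is half the real part of $\Gamma=\det(1,\operatorname{Re}v_i,\operatorname{Im}v_i,v_i^2)_{i=0}^3$. By Vandermonde's formula, $|\Gamma|=\frac12\prod_{i<l}|v_i-v_l|$. A common rotation of the $v_i$ by the angle $\theta$ rotates $\Gamma$ by $2\theta$, so $\EE|\operatorname{Re}\Gamma|=\frac2\pi\EE|\Gamma|$. Dyson's integral \cite{Dy} states that
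\[
\EE\prod_{0\le i<l\le3}|v_i-v_l|=\frac{2}{(\sqrt\pi/2)^4}=\frac{32}{\pi^2}.
\]
Thus $\Delta_{3,1}=16/\pi^3$, and $c_{3,1}=\frac{8\pi}{12}\cdot\frac{16}{\pi^3}=\frac{32}{3\pi^2}$. \qed

\end{document}
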